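\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\J}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\two}{\mathbf 2}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ori}{or}

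\begin{document}

\title{The connectivity of the category of stable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\J_g$ be the category of stable graphs of genus $g\ge2$ with at least one edge. The rational homology of its classifying space is Kontsevich's graph homology, and its integral stable homotopy type is the genus $g$ part of the classifying space of the surface category without disks.

We prove that $B\J_g$ is $(2g-2)$-connected, and that this is sharp for every $g$. In particular, the vanishing theorem for graph homology in negative degrees, previously known in characteristic zero, has an integral form. We also treat graphs with markings, and show that $\pi_{2g-1}(B\J_g)$ has a summand $\Z/p$ when $p=g+1$ is prime.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The boundary strata of $\overline{\mathcal M}_{g,n}$ are indexed by stable graphs with at least one edge. These graphs and their contractions form a category $\J_{g,n}$, and we write $\J_g=\J_{g,0}$. The classifying space $B\J_{g,n}$ is the boundary complex of the moduli stack, with the automorphism groups of the graphs retained. It has the same rational homology as the tropical moduli space $\Delta_{g,n}$.

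This rational homology vanishes in a range. Willwacher's theorem on the graph complex \cite{Wil} says that $\widetilde H_k(B\J_g;\Q)=0$ for $k\le 2g-2$. Chan, Galatius, and Payne gave a proof by mixed Hodge theory and extended the statement to marked graphs \cite{CGP21,CGP22}. Boggi had used Hodge theory to prove a similar statement, in the range of Harer's connectivity theorem, for all finite covers of moduli space \cite{Bog,Put}.

These arguments need characteristic zero. The restriction is a serious one: as Putman explains \cite{Put}, drawing integral conclusions from Hodge theory was the error in Boggi's approach to the congruence subgroup problem. Moreover, it is the integral homotopy type of $B\J_g$ that appears in Steinebrunner's description of the surface category \cite{Ste}. Here we determine the connectivity of this space.

\begin{theorem}\label{thm:main}
For every $g\ge2$, the space $B\J_g$ is $(2g-2)$-connected, and $\pi_{2g-1}(B\J_g)\neq0$.
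\end{theorem}

\noindent The earlier integral results that we know of concern $\Delta_{g,n}$. Allcock, Corey, and Payne proved that it is simply connected for $g\ge1$, and found torsion in the homology of $\Delta_4$ \cite{ACP}.

Theorem~\ref{thm:main} is deduced from the next two theorems.

\medskip

{\bf Marked graphs.} With markings, we obtain the full range of the rational vanishing theorem in \cite{CGP22}.

\begin{theorem}\label{thm:marked}
Suppose $g\ge1$ and $2g-2+n>0$. Then $B\J_{g,n}$ is $c$-connected, for
\[
c=\max\{2g-2,\ 2g+n-4\}.
\]
\end{theorem}

\medskip

{\bf Torsion.} The group $H_{2g-1}(B\J_g;\Q)$ is nonzero for $g=3$, $g=5$, and $g\ge7$ \cite{CGP21}. Each of the remaining genera $2$, $4$, and $6$ is one less than a prime, and there torsion accounts for the sharpness.

\begin{theorem}\label{thm:torsion}
Let $p$ be an odd prime and let $g=p-1$. Let $\Z/p$ act on the graph with two vertices and $p$ parallel edges by rotating the edges. Then
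\[
\Z/p\cong H_{2g-1}(\Z/p;\Z)\longrightarrow H_{2g-1}(B\J_g;\Z)
\]
is split injective.
\end{theorem}

\medskip

{\bf The surface category.} Let $\mathcal B=\underline{h}\mathrm{Bord}_2^{\chi\le0}$ be Steinebrunner's $(2,1)$-category of closed oriented $1$-manifolds and cobordisms with no disk or sphere components. He proves \cite{Ste} that
\[
B\mathcal B\simeq S^1\times Q(\Sigma^2BO(2))\times Q\Big(\bigvee_{g\ge2}\Sigma^2B\J_g\Big),
\]
where $Q=\Omega^\infty\Sigma^\infty$. Each $\J_g$ is equivalent to a finite category, so Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Every homotopy group of $B\mathcal B$ is finitely generated. For each $g\ge2$, the first degree in which the genus $g$ summand contributes is exactly $2g+1$.
\end{corollary}

\medskip

{\bf Methods and scope.} We compute with a graph complex in which coinvariants under automorphisms are replaced by homotopy coinvariants. Our acyclicity criterion for it, Proposition~\ref{prop:collapse}, adapts the method of canonical maximal expansions of \cite[\S4]{CGP22}.

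The reduction to trees is modeled on Willwacher's rational argument \cite{Wil}, which uses the Harrison complex of the internally connected graphs of \v Severa and Willwacher \cite{SW}. Two further steps are needed over $\Z$. Loops and vertex weights no longer cancel each other, which we address in Proposition~\ref{prop:merge}. Also, the last marking cannot be removed by a transfer, which would require dividing by $2g-2$; see \S\ref{sec:unmarked}.

The proof of Theorem~\ref{thm:marked} uses no Hodge theory. It does not treat proper finite covers of moduli space, for which Putman asks for a topological argument \cite{Put}, and we do not claim that its bound is sharp for $n\ge2$.

\section{Stable graphs and integral graph complexes}

This section fixes our conventions and constructs a chain complex that computes the homology of $B\J_{g,n}$. Coefficients are integral unless indicated, and $C[a]$ denotes the complex $C$ with its degrees raised by $a$.

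\subsection{Graphs}

A \emph{graph} $G$ is finite and connected, and may have loops and parallel edges. It has vertices $V(G)$, half-edges $H(G)$, edges $E(G)$, and weights $w\colon V(G)\to\Z_{\ge0}$. Its genus is $b_1(G)+\sum_v w(v)$, and $|G|$ is its underlying space.

A graph may carry a marking $\{1,\dots,n\}\to V(G)$. The valence $\val(v)$ counts the half-edges and markings at $v$, and $v$ is \emph{stable} if $2w(v)-2+\val(v)>0$. A graph is stable if all of its vertices are. We also consider graphs in which some vertices are labeled as \emph{external}. These labels do not count toward valence, and the other vertices are called \emph{internal}.

Isomorphisms are bijections on vertices and half-edges that preserve all of this structure. Thus reversing a loop is a nontrivial automorphism, and $\Aut(G)$ acts faithfully on $H(G)$.

For $A\subset E(G)$, the graph $G/A$ is obtained by collapsing each component of $A$ to a vertex, whose weight is the genus of that component. We regard $H(G/A)$ as a subset of $H(G)$. A morphism is a contraction followed by an isomorphism. The category $\J_{g,n}$ has one object for each isomorphism class of stable $n$-marked graphs of genus $g$ with at least one edge.

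\subsection{The complex of a convex family}

A \emph{family} $\cS$ is a set of isomorphism classes of graphs. It is \emph{convex} if $G,G/A\in\cS$ implies $G/B\in\cS$ for all $B\subset A$. A subfamily $\cS'$ of a convex family $\cS$ is \emph{closed} if $G\in\cS'$ and $G/e\in\cS$ imply $G/e\in\cS'$. In this case $\cS'$ and $\cS\sm\cS'$ are convex.

Let $W_q(G)$ be the free abelian group on $(q+1)$-tuples of total orders of $H(G)$, with the usual alternating differential. Then $W(G)$ is a free resolution of $\Z$ over $\Aut(G)$. Restricting orders gives compatible chain maps $W(G)\to W(G/A)$. Let $\ori(G)$ be the top exterior power of $\Z^{E(G)}$, placed in degree $|E(G)|$.

\begin{definition}
For a convex family $\cS$, set
\[
C(\cS)=\bigoplus_{G\in\cS}\big(\ori(G)\otimes W(G)\big)_{\Aut(G)},
\]
with differential
\[
d(\omega\otimes x)=\sum_{e\,:\,G/e\in\cS}\iota_e\omega\otimes x|_{G/e}+(-1)^{|E(G)|}\,\omega\otimes dx.
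\]
Here $\iota_e$ is interior multiplication. We call $\cS$ \emph{acyclic} if $C(\cS)$ has no homology.
\end{definition}

\noindent Convexity gives $d^2=0$. A closed subfamily $\cS'$ spans a subcomplex, with quotient $C(\cS\sm\cS')$.

We use two standard facts throughout. The first is that a map of such complexes is a quasi-isomorphism if it is one on the summand of each graph; to see this, filter by the number of edges. The second is the following consequence of the spectral sequence $H_i(\Gamma;H_j(K))\Rightarrow H_{i+j}(K_\Gamma)$.

\begin{lemma}\label{lem:free}
Let $K$ be a nonnegatively graded complex of free $\Z\Gamma$-modules. If $H_j(K)=0$ for $j<d$, then $H_j(K_\Gamma)=0$ for $j<d$. An equivariant quasi-isomorphism between two such complexes induces a quasi-isomorphism on coinvariants.
\end{lemma}

\subsection{Comparison with the classifying space}

Let $C_{g,n}$ be the complex of the family of all stable $n$-marked graphs of genus $g$, including the one with no edges.

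\begin{proposition}\label{prop:compare}
There are isomorphisms $H_{k+1}(C_{g,n})\cong\widetilde H_k(B\J_{g,n})$.
\end{proposition}

\begin{proof}
Write $\J=\J_{g,n}$, and let $D(G)$ be the simplicial chain complex of the simplex with vertex set $E(G)$. Then $D$ is a contravariant functor on $\J$ and $W$ is a covariant one. Both resolve the constant functor $\Z$. We have
\[
D_p=\bigoplus_{|E(K)|=p+1}\Z\Hom(-,K)\otimes_{\Aut(K)}\ori(K).
\]
Since $\Aut(K)$ acts freely on each $\Hom(G,K)$, it follows that
\[
\Tor_i^{\J}(D_p,W_q)=\bigoplus_{|E(K)|=p+1}\Tor_i^{\Aut(K)}\big(\ori(K),W_q(K)\big),
\]
which vanishes for $i>0$. Hence $D\otimes_{\J}W$ computes $\Tor_*^{\J}(\Z,\Z)=H_*(B\J)$.

The complex $(D\otimes_{\J}W)[1]$ is the quotient of $C_{g,n}$ by the summand of the edgeless graph. That summand has homology $\Z$ in degree $0$, and the connecting map is the augmentation $H_0(B\J)\to\Z$.
\end{proof}

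After tensoring with $\Q$, we may replace $W(G)$ by $\Q$. This gives a shift of the reduced cellular chain complex of $\Delta_{g,n}$ from \cite{CGP21}. Over $\Z$, the resolutions are essential.

\begin{example}
Replace $W(G)$ by $\Z$ in $C_{2,0}$. The theta graph, the dumbbell, and the figure eight each contribute $\Z/2$, and the boundary of each of the first two is the third. The resulting complex has homology $\Z/2$ in degree $3$, whereas Theorem~\ref{thm:main} says that $H_3(C_{2,0})=0$.
\end{example}

\section{An acyclicity criterion}

We now give a criterion for a family to be acyclic, followed by three reductions that will be used later.

\subsection{Canonical expansions}

\begin{proposition}\label{prop:collapse}
Let $\cS$ be a finite convex family. Suppose that each $G\in\cS$ is given subsets $Q(G)\subset R(G)\subset E(G)$, preserved by isomorphisms, with the following properties.
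\begin{enumerate}
\item If $e\notin R(G)$ and $G/e\in\cS$, then $R(G)\subset R(G/e)$.
\item If $e\in R(G)$ and $G/e\in\cS$, then $R(G/e)=R(G)\sm\{e\}$ and $Q(G/e)=Q(G)\sm\{e\}$.
\item If $e\in Q(G)$, then $G/e\in\cS$.
\item Each $K\in\cS$ with $Q(K)=\emptyset$ has a nonempty finite set of \emph{sites}, and there is a graph $K_A\in\cS$ for each set $A$ of sites, with
\[
K_\emptyset=K,\qquad Q(K_A)=A,\qquad K_A/e=K_{A\sm\{e\}}\ \text{ for } e\in A.
\]
Moreover, every $G\in\cS$ equipped with an isomorphism $G/Q(G)\cong K$ is isomorphic over $K$ to exactly one $K_A$, in exactly one way.
\end{enumerate}
Then $\cS$ is acyclic.
\end{proposition}

\begin{proof}
Filter $C(\cS)$ by the pair $(|E\sm R|,|R\sm Q|)$, in lexicographic order. By (1) and (2), contracting an edge of $Q$ preserves this pair, and any other contraction within $\cS$ lowers it. So the associated graded complex is a direct sum over the graphs $K$ with $Q(K)=\emptyset$.

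By (4), the summand of $K$ is the complex of $\Aut(K)$-coinvariants of
\[
\widetilde C=\bigoplus_A\ori(K_A)\otimes W(K_A).
\]
The stabilizer of $A$ is $\Aut(K_A)$, so $\widetilde C$ is a complex of free modules. It is quasi-isomorphic to $\bigoplus_A\ori(K_A)$, which is a shift of the augmented chain complex of a nonempty simplex. Now apply Lemma~\ref{lem:free}.
\end{proof}

In each application, a site specifies some of the half-edges, markings, and weight at a vertex. To \emph{expand} the site is to move these to a new vertex, joined to the old one by a new edge, and $K_A$ is obtained by expanding the sites in $A$. In each case, the edges of $Q(G)$ determine distinct sites of $G/Q(G)$, and the two ends of such an edge are intrinsically distinguished. This gives the last sentence of (4).

\subsection{Three reductions}

The first reduction is the analogue for $C_{g,n}$ of the contractibility of the repeated marking locus \cite[Theorem~1.1]{CGP22}.

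\begin{lemma}\label{lem:rep}
For $g\ge1$, the stable graphs of genus $g$ whose marking is not injective form a closed acyclic subfamily.
\end{lemma}

\begin{proof}
The subfamily is clearly closed. Let $R(G)$ be the set of bridges that have a side of genus zero. Call a vertex \emph{central} if it lies on no such side. For a central vertex $v$, let $s(v)$ count the markings at $v$ and the edges of $R(G)$ at $v$. Let $Q(G)$ consist of the edges of $R(G)$ that meet a central vertex with $s(v)=1$.

Contracting an edge of $R(G)$ at $v$ increases $s(v)$, by stability of its other end. Contracting any other edge of $R(G)$ leaves $s(v)$ unchanged. Conditions (1)--(3) follow.

The sites are the central vertices with $s(v)\ge2$. Expansion moves everything counted by $s(v)$ to the new vertex. The vertex $v$ remains stable, because it has positive weight or at least two half-edges outside $R(G)$. If $Q(K)$ is empty and the marking of $K$ is not injective, there is at least one site.
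\end{proof}

The next argument, which pulls an external vertex away from the graph, is that of Lambrechts and Voli\'c \cite{LV}. Let $\cZ_g$ be the family of unmarked graphs of genus $g$ with one external vertex $x$, of any weight and valence, and with stable internal vertices. Note that $\cZ_0$ consists of a single vertex.

\begin{lemma}\label{lem:pull}
For $g\ge1$, the family $\cZ_g$ is acyclic.
\end{lemma}

\begin{proof}
Take $R(G)=E(G)$. Let $Q(G)$ consist of the edge at $x$ if $2w(x)+\val(x)=1$, and let it be empty otherwise. The number $2w(x)+\val(x)$ is positive, and it never decreases under contraction. It increases when an edge from $x$ to an internal vertex is contracted. This gives (1)--(3). There is one site, whose expansion moves all of the weight and half-edges at $x$ to a new internal vertex.
\end{proof}

For $g\ge2$ and $m\ge0$, let $\cS_{g,m}$ be the family of graphs of genus $g$ with an injective $m$-marking, in which every vertex of weight zero has at least two half-edges. Its stable members are exactly the stable graphs with injective marking. The removal of bivalent vertices is standard; compare \cite{Wil}.

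\begin{lemma}\label{lem:bivalent}
The complexes $C(\cS_{g,m})$ and $C_{g,m}$ have isomorphic homology.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rep}, it suffices to show that the stable members span a quasi-isomorphic subcomplex of $C(\cS_{g,m})$. Each member of $\cS_{g,m}$ is a subdivision of a unique stable graph $K$. Filter by $|E(K)|$.

The summand of $K$ in the associated graded complex is the $\Aut(K)$-coinvariants of a free complex, indexed by the subdivisions of $K$. This free complex is quasi-isomorphic to $\bigotimes_{e\in E(K)}P$, where $P_k=\Z$ for $k\ge1$ corresponds to a path with $k$ edges. For $k\ge2$, the differential $P_k\to P_{k-1}$ is $\sum_{i=1}^k(-1)^{i-1}$. Hence $P_1\to P$ is a quasi-isomorphism, and Lemma~\ref{lem:free} applies.
\end{proof}

\section{Internally connected graphs}

Fix $g\ge1$ and $n\ge1$. In this section we replace the last marking by a set of external vertices, and bound the homology of the resulting complexes.

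\subsection{The complexes $F(X)$}

Let $G$ be a graph with a set $X$ of distinct external vertices, whose internal vertices are stable. A \emph{branch} of $G$ is a connected component of $|G|\sm X$.

\begin{observation}\label{obs:branch}
Suppose the external vertices of $G/A$ are distinct, unmarked, and of weight zero. Then $G/A$ has at least as many branches as $G$. Indeed, distinct branches cannot merge. A branch that was contracted entirely would be an unmarked tree with zero weights, attached by a single half-edge, and this contradicts stability.
\end{observation}

\begin{definition}
For a nonempty finite set $X$, let $\cI(X)$ be the family of $(n-1)$-marked graphs such that:
\begin{itemize}
\item the external vertices are labeled bijectively by $X$, and are unmarked and of weight zero;
\item the internal vertices are stable;
\item there is exactly one branch;
\item identifying all of the external vertices gives a graph of genus $g$.
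\end{itemize}
\end{definition}

\noindent This family is finite, and it is convex by Observation~\ref{obs:branch}. We set $F(X)=C(\cI(X))$, and write $F_g(X)$ when the genus varies.

A surjection $X\to Y$ induces a map $F(X)\to F(Y)$, by identifying external vertices. It is a chain map. Indeed, contracting an edge with both ends external gives zero on both sides. For any other edge, whether the contraction stays in the family is unaffected by the identification.

Thus $F$ is a complex of functors on the category $\mathrm{FS}$ of nonempty finite sets and surjections. Write $\one$ and $\two$ for sets with one and two elements. For a functor $M$ on $\mathrm{FS}$, put
\[
LM=\operatorname{coker}\big(M(\two)\to M(\one)\big).
\]

\begin{lemma}\label{lem:projective}
Each term of $F$ is a projective functor, and $LF$ is quasi-isomorphic to $C_{g,n}[1]$.
\end{lemma}

\begin{proof}
For $K\in\cI(\one)$, let $H_K$ be the set of half-edges at the external vertex. A graph in $\cI(X)$ is the same as such a $K$ together with a surjection $H_K\to X$. So, as a graded functor,
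\[
F=\bigoplus_{K\in\cI(\one)}\big(\ori(K)\otimes W(K)\otimes\Z\Surj(H_K,-)\big)_{\Aut(K)}.
\]
Since $W(K)$ is free, this is a direct sum of copies of the functors $\Z\Surj(H_K,-)$, which are projective.

The functor $L$ kills exactly the summands with $|H_K|\ge2$. If $|H_K|=1$, delete the external vertex and its edge, and put the $n$th marking at the other end of that edge. This gives a bijection onto the stable $n$-marked graphs of genus $g$, which preserves automorphism groups. Contracting the external edge gives zero in $LF$. Therefore restriction of orders defines a quasi-isomorphism $LF\to C_{g,n}[1]$.
\end{proof}

\subsection{Reduction to trees}

Recall that a \emph{block} of a graph is a loop, a bridge, or a maximal $2$-connected loopless subgraph containing a cycle. We call blocks of the last kind \emph{cyclic}. The separation of blocks by bridges in the next proof is in the spirit of \cite{CGV}.

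\begin{proposition}\label{prop:trees}
If $|X|+n\ge3$, then $H_j(F(X))=0$ for $j<2g+n-2$. If $n\ge2$, then $F(\one)$ is acyclic.
\end{proposition}

\begin{proof}
Choose a root $r\in X$. For $G\in\cI(X)$, let $a$ be the number of half-edges at the other external vertices. Form $G^\circ$ by splitting those vertices into $a$ univalent \emph{ends}. Then $G^\circ$ has genus $g-a$, and $|G^\circ|\sm\{r\}$ is connected. Call the ends and the marked vertices \emph{terminals}. By hypothesis there is at least one terminal.

A contraction within $\cI(X)$ increases $a$ if the edge meets an end, and preserves $a$ otherwise. So $F(X)$ has a finite filtration whose quotients are the complexes of the families $\cI_a$ with a given value of $a$, for $0\le a\le g$. We will show that $\cI_a$ is acyclic for $a<g$, and then examine $\cI_g$. When $X=\one$ only $a=0$ occurs, so this also proves the second assertion.

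\smallskip

{\bf Graphs with dead edges or weights.} Call a vertex or edge of $G^\circ$ \emph{live} if it lies on an embedded path from $r$ to a terminal, and \emph{dead} otherwise. The live subgraph is the union of the blocks that lie between $r$ and the terminals. Hence each connected component of the union of the dead edges contains exactly one live vertex. The edges at the ends are live. So are the edges at $r$, because $|G^\circ|\sm\{r\}$ is connected.

Embedded paths lift under contraction, so dead edges remain dead. An embedded path from $r$ to a terminal cannot contain two distinct endpoints of a dead edge. Thus live edges remain live when a dead edge is contracted.

Let $\cI_a'\subset\cI_a$ consist of the graphs with a dead edge or a positive weight. This subfamily is closed, since contracting the last dead edge leaves a positive weight, by stability. We apply Proposition~\ref{prop:collapse} to it, with $R(G)$ the set of dead edges. For a live vertex $v$, put
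\[
\nu(v)=2w(v)+\#\{\text{dead half-edges at }v\},
\]
and let $Q(G)$ consist of the dead edges at live vertices with $\nu(v)=1$. Contracting a dead edge at $v$ that is not a loop increases $\nu(v)$. Contracting any other dead edge preserves $\nu(v)$. This gives (1)--(3).

The sites of $K$ are the live vertices with $\nu(v)\ge2$. There is at least one, and all are internal. Expansion moves the weight and the dead half-edges at $v$ to a new vertex, which is stable. The vertex $v$ remains stable, because it has either two live half-edges or a live half-edge and a marking. So $\cI'_a$ is acyclic.

\smallskip

{\bf The remaining graphs with cycles.} Suppose $a<g$ and $G\in\cI_a\sm\cI_a'$. Then $G^\circ$ has no loops or weights, so it has a cyclic block. Let $R(G)$ be the set of bridges of $G^\circ$. Put a bridge in $Q(G)$ if its endpoint farther from $r$ is internal and unmarked, and all other half-edges at that endpoint lie in a single cyclic block.

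Condition (1) is clear. For (2), consider contracting a bridge $e$. This can affect another bridge $e'$ only if the far endpoint of $e'$ lies on $e$, and then $e'\notin Q(G)$. By stability of both endpoints of $e$, the merged vertex is marked or meets two blocks other than $e'$. So $e'\notin Q(G/e)$ as well.

For (3), contracting a bridge keeps all edges live and all weights zero. If an edge of $Q(G)$ meets $r$, its far endpoint is unmarked and lies in just one other block, so the contracted graph still has one branch.

The sites of $K$ are the cyclic blocks $B$ of $K^\circ$. Let $v$ be the vertex of $B$ nearest to $r$. Expansion moves the half-edges of $B$ at $v$ to a new internal vertex, which is stable. If $v=r$, the root becomes univalent. Otherwise $v$ remains stable after any set of expansions. Indeed, it could fail to be stable only if it were unmarked and its only blocks were $B$ and a bridge toward $r$, and that bridge would lie in $Q(K)=\emptyset$. So $\cI_a\sm\cI_a'$ is acyclic, and hence so is $\cI_a$.

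\smallskip

{\bf Trees.} For $G\in\cI_g$, the graph $G^\circ$ is a tree with zero weights, with $g$ ends, and with $r$ as a leaf. If $g=n=1$, it is a single edge, and there are no chains below degree $1=2g+n-2$.

Otherwise, number the ends. This gives a complex of free $\Z S_g$-modules whose coinvariants are $C(\cI_g)$. The $g+1$ edges at the root and the ends cannot be contracted within $\cI_g$. Replacing them by markings shows that the numbered complex is quasi-isomorphic to a direct sum of copies of $C_{0,g+n}[g+1]$.

Stable marked trees have no nontrivial automorphisms, and the simplicial complex of stable trees with $N$ markings is homotopy equivalent to a wedge of $(N-4)$-spheres \cite{Vog,RW}. So $C_{0,N}$ has homology only in degree $N-3$. The numbered complex therefore has homology only in degree
\[
(g+n-3)+(g+1)=2g+n-2,
\]
and Lemma~\ref{lem:free} completes the proof.
\end{proof}

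\subsection{Merging two external vertices}

The case left out of Proposition~\ref{prop:trees} is $n=1$ and $X=\one$. We treat it by comparison with $X=\two$.

\begin{proposition}\label{prop:merge}
If $n=1$, then $F_g(\two)\to F_g(\one)$ is a quasi-isomorphism for every $g\ge1$.
\end{proposition}

\begin{proof}
Let $\cV_g\subset\cZ_g$ be the family in which the external vertex has weight zero. Its complement is closed, and is identified with $\cZ_{g-1}$ by lowering that weight. Thus there is an exact sequence
\begin{equation}\label{eq:V}
0\to C(\cZ_{g-1})\to C(\cZ_g)\to C(\cV_g)\to0,
\end{equation}
whose middle term is acyclic by Lemma~\ref{lem:pull}.

We argue by induction on $g$. For $g=1$, we have $F_1(\one)=C(\cV_1)$. By \eqref{eq:V}, its homology is $\Z$ in degree $1$, generated by the loop. The only graph contributing to $F_1(\two)$ is a single edge. It has no nontrivial automorphisms and maps to the loop, which proves this case.

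Now let $g\ge2$, so that $\cV_g$ is acyclic by \eqref{eq:V}. Let $\cU_g$ be the family of unmarked graphs of genus $g-1$ with two distinct external vertices $x$ and $y$, of any weights, and with stable internal vertices. We claim that $\cU_g$ is also acyclic. The graphs in which $y$ has weight zero and a single half-edge, leading to $x$, form a closed subfamily. Its complex is quasi-isomorphic to $C(\cZ_{g-1})[1]$, which is acyclic. The complement is acyclic by the proof of Lemma~\ref{lem:pull}, applied at $y$.

Define
\[
\mu\colon C(\cU_g)\to C(\cV_g)
\]
by identifying $x$ with $y$ when both have weight zero, and by zero otherwise. This is a chain map, since an edge from $x$ to $y$ becomes a loop whose contraction leaves $\cV_g$.

Call a branch \emph{mixed} if it is adjacent to both $x$ and $y$. A mixed branch contains a path from $x$ to $y$, so the number of mixed branches cannot decrease under contraction within $\cU_g$. Filter the source of $\mu$ by the subcomplexes of graphs with at least $j$ mixed branches, for $j\ge1$. Filter the target by the subcomplexes of graphs with at least $j$ branches. These filtrations are finite, and $\mu$ respects them.

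In the $j$th quotient of the source, consider the graphs that have an unmixed branch or an external vertex of positive weight. They form a closed subfamily, which maps to zero in the $j$th quotient of the target. This subfamily is acyclic, by the argument used for $\cI'_a$ above. Explicitly, take $R(G)$ to be the edges of unmixed branches, and define $\nu(x)$, $\nu(y)$, and $Q(G)$ using these in place of the dead edges. The sites are the external vertices with $\nu\ge2$.

After dividing by this subcomplex, we obtain a map $\mu_j\colon U_j\to V_j$ on $j$th quotients. The generators of $U_j$ are unions of $j$ graphs from $F_{g_1}(\two),\dots,F_{g_j}(\two)$, glued along $x$ and $y$, with $g_i\ge1$ and $\sum g_i=g$. The complex $V_j$ has the same description, with $\one$ in place of $\two$. In particular, $\mu_1$ is the map in the proposition.

Numbering the branches exhibits $\mu_j$ as the coinvariants of an equivariant map $\widetilde U_j\to\widetilde V_j$ of free $\Z S_j$-complexes. For a graph $G$ with branches $G_1,\dots,G_j$, restriction of orders and the Alexander--Whitney map give a map of free resolutions $W(G)\to\bigotimes_iW(G_i)$, compatible with contractions. These define quasi-isomorphisms
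\[
\widetilde U_j\to\bigoplus_{g_1+\dots+g_j=g}\ \bigotimes_iF_{g_i}(\two),
\qquad
\widetilde V_j\to\bigoplus_{g_1+\dots+g_j=g}\ \bigotimes_iF_{g_i}(\one),
\]
which commute with identifying $x$ and $y$. By induction and Lemma~\ref{lem:free}, the map $\mu_j$ is a quasi-isomorphism for $j\ge2$. Since $\mu$ is a map between acyclic complexes, $\mu_1$ is a quasi-isomorphism too.
\end{proof}

\section{Connectivity of $B\J_{g,n}$}

We prove Theorem~\ref{thm:marked} in this section, treating homology first and then the fundamental group.

\subsection{The case $n\ge1$}

The derived functors of $L$ take the place of Harrison homology over $\Z$; see \cite{Pir} for this point of view. We need only the first two.

\begin{lemma}\label{lem:FS}
Let $F$ be a nonnegatively graded complex of projective functors on $\mathrm{FS}$, with $H_j(F)=0$ for $j<d$.
\begin{enumerate}
\item If $F(\one)$ is acyclic, then $H_j(LF)=0$ for $j\le d$.
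\item If $F(\two)\to F(\one)$ is a quasi-isomorphism, then $H_j(LF)=0$ for $j\le d+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a contravariant functor $T$ by the projective presentation
\[
\Z\Surj(-,\two)\to\Z\Surj(-,\one)\to T\to0.
\]
Then $LM=T\otimes_{\mathrm{FS}}M$, and $\Tor_1(T,M)$ is a quotient of the kernel of $M(\two)\to M(\one)$. Since $F$ consists of projectives, there is a spectral sequence
\[
E^2_{i,j}=\Tor_i(T,H_j(F))\Longrightarrow H_{i+j}(LF).
\]
Its rows vanish for $j<d$. The column $i=0$ vanishes in case (1), and the columns $i=0,1$ vanish in case (2).
\end{proof}

Apply the lemma with $d=2g+n-2$. For $n\ge2$, Proposition~\ref{prop:trees} supplies the hypotheses of case (1). For $n=1$, Propositions~\ref{prop:trees} and~\ref{prop:merge} supply those of case (2). By Lemma~\ref{lem:projective}, we conclude that
\begin{equation}\label{eq:marked}
H_j(C_{g,n})=0\quad\text{for}\quad
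\begin{cases}
j<2g & \text{if } n=1,\\
j<2g+n-2 & \text{if } n\ge2.
\end{cases}
\end{equation}

\subsection{The case $n=0$}\label{sec:unmarked}

Let $g\ge2$. For a graph $G$, let $A(G)$ be the oriented chain complex of the simplex with vertex set $V(G)$. Contractions induce simplicial maps, so we may form the complex
\[
C'=\bigoplus_{G\in\cS_{g,0}}\big(\ori(G)\otimes W(G)\otimes A(G)\big)_{\Aut(G)}.
\]
Since $W(G)\otimes A(G)$ is again a free resolution of $\Z$, the augmentation $C'\to C(\cS_{g,0})$ is a quasi-isomorphism.

Filter $C'$ by the degree in $A(G)$. The quotient corresponding to simplices with $m\ge1$ vertices is
\[
\big(C(\cS_{g,m})\otimes\mathrm{sgn}\big)_{S_m}[m-1].
\]
Here $C(\cS_{g,m})$ is a complex of free $\Z S_m$-modules, because $\Aut(G)$ acts freely on the basis of $W(G)$, and $S_m$ acts freely on injective markings.

By Lemmas~\ref{lem:free} and~\ref{lem:bivalent}, together with \eqref{eq:marked}, this quotient has no homology below degree $2g$ if $m=1$. If $m\ge2$, it has none below degree $2g+2m-3>2g$. Applying Lemma~\ref{lem:bivalent} once more gives
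\begin{equation}\label{eq:unmarked}
H_j(C_{g,0})=0\quad\text{for } j<2g.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:marked}}

By Proposition~\ref{prop:compare}, the statements \eqref{eq:marked} and \eqref{eq:unmarked} say that $\widetilde H_k(B\J_{g,n})=0$ for $k\le c$. By the Hurewicz theorem, it remains to prove simple connectivity when $c\ge1$, that is, when $g\ge2$ or $n\ge3$.

In these cases the curve complex of a surface of genus $g$ with $n$ punctures is simply connected \cite[Theorem~3.5]{Har}. Let $\mathcal T$ be the category whose objects are the simplices of the curve complex. A morphism $\sigma\to\tau$ is a pure mapping class $f$ with $\tau\subset f(\sigma)$. Then $B\mathcal T$ is the homotopy quotient of the curve complex, so $\pi_1(B\mathcal T)$ is the pure mapping class group.

Taking dual graphs gives a functor $\mathcal T\to\J_{g,n}$. By the classification of surfaces it is full and surjective on objects, and hence it is surjective on fundamental groups. The Dehn twist about a curve is an automorphism of that curve in $\mathcal T$, and it acts as the identity on the dual graph. So the kernel contains all Dehn twists. These generate the pure mapping class group \cite{FM}, and therefore $\pi_1(B\J_{g,n})$ is trivial. \qed

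\section{Torsion and sharpness}

We detect the class in Theorem~\ref{thm:torsion} in the homology of a finite general linear group, and then deduce Theorem~\ref{thm:main}.

\subsection{Partial decompositions}

Let $p$ be an odd prime and let $g=p-1$. Choose a prime $\ell$ that is a primitive root modulo $p^2$. Put $Y=\F_\ell^g$ and $\Gamma=\mathrm{GL}(Y)$. Then $p$ divides $|\Gamma|$ exactly once, and does not divide $|\mathrm{GL}_i(\F_\ell)|$ for $i<g$.

Let $P$ be the set of collections $\delta$ of linearly independent nonzero subspaces of $Y$, other than the collection $\{Y\}$. Set $\delta\le\delta'$ if each member of $\delta$ is contained in a member of $\delta'$. This is the poset of partial decompositions of Hanlon, Hersh, and Shareshian \cite{HHS}, with its maximum removed. It has the empty collection as its minimum, and we write $P^+=P\sm\{\emptyset\}$. Below, $H^\Gamma_*$ denotes Borel equivariant homology.

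\begin{lemma}\label{lem:P}
The natural map
\[
H_{2g-1}(\Gamma;\Z_{(p)})=H^\Gamma_{2g-1}(P;\Z_{(p)})\longrightarrow H^\Gamma_{2g-1}(P,P^+;\Z_{(p)})
\]
is an isomorphism.
\end{lemma}

\begin{proof}
Let $\delta\in P^+$. If its members do not span $Y$, its stabilizer lies in a proper parabolic subgroup. If they span, its stabilizer is an extension of a permutation group of degree at most $g$ by a product of smaller general linear groups. In both cases the stabilizer has order prime to $p$. Thus $H_*^\Gamma(P^+;\Z_{(p)})$ is the homology of the orbit space.

The function $\delta\mapsto\sum_{U\in\delta}(2\dim U-1)$ is strictly increasing, and takes values between $1$ and $2g-2$ on $P^+$. So the orbit space has dimension at most $2g-3$. The lemma follows from the long exact sequence of the pair.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:torsion}}

Call a graph \emph{pure} if all of its weights are zero, and let $\J^{\mathrm w}\subset\J_g$ be the full subcategory of graphs that are not pure.

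Define a pointed simplicial set $N$ as follows. Its $k$-simplices, other than the base point, are chains $G_0\to\dots\to G_k$ in $\J_g$ with $G_0$ pure, together with an isomorphism $H_1(G_0;\F_\ell)\cong Y$. If $G_1$ is pure, then $G_0\to G_1$ is a homotopy equivalence, and the face $d_0$ transports the isomorphism to $G_1$. Otherwise $d_0$ is the base point. The group $\Gamma$ acts freely away from the base point, with quotient $B\J_g/B\J^{\mathrm w}$.

For such a simplex, let $\delta_i$ consist of the first homology groups of the preimages in $G_0$ of the vertices of positive weight in $G_i$. These preimages are disjoint, so the corresponding subspaces of $Y$ are independent. Also $\delta_i\ne\{Y\}$, because an unmarked stable graph of genus $g$ with a vertex of weight $g$ has no edges. Finally, $\delta_i$ is empty exactly when $G_i$ is pure.

Sending the simplex to $\delta_0\le\dots\le\delta_k$ therefore defines an equivariant map $|N|\to BP/BP^+$. On reduced Borel homology, it gives
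\[
H_{2g-1}(B\J_g)\to H_{2g-1}(B\J_g,B\J^{\mathrm w})\to H^\Gamma_{2g-1}(P,P^+;\Z_{(p)})\cong H_{2g-1}(\Gamma;\Z_{(p)}),
\]
using Lemma~\ref{lem:P}.

Let $\Theta$ be the graph with $p$ parallel edges. It is pure, so chains of automorphisms of $\Theta$ are sent to the vertex $\emptyset$ of $P$. Hence the composite
\[
H_{2g-1}(\Z/p)\to H_{2g-1}(B\J_g)\to H_{2g-1}(\Gamma;\Z_{(p)})
\]
is induced by the action of $\Z/p$ on $H_1(\Theta;\F_\ell)$. This action is faithful, so it identifies $\Z/p$ with a Sylow subgroup of $\Gamma$.

When a Sylow $p$-subgroup is abelian, the $p$-local homology of a finite group is the coinvariants of the homology of that subgroup under its normalizer \cite{Swa}. A unit $u\in(\Z/p)^\times$ acts on $H_{2g-1}(\Z/p)$ by $u^g=1$. So the composite is an isomorphism. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

The space $B\J_g$ is $(2g-2)$-connected by Theorem~\ref{thm:marked}, so $\pi_{2g-1}(B\J_g)\cong H_{2g-1}(B\J_g)$. For $g=3$, $g=5$, and $g\ge7$, this group has positive rank, because $H_{2g-1}(\Delta_g;\Q)\ne0$ \cite{CGP21}. For $g=2$, $4$, and $6$, Theorem~\ref{thm:torsion} gives a summand $\Z/3$, $\Z/5$, and $\Z/7$, respectively. \qed

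\begin{thebibliography}{CGP22}

\bibitem[ACP]{ACP} D.~Allcock, D.~Corey, and S.~Payne, \emph{Tropical moduli spaces as symmetric $\Delta$-complexes}, Bull. Lond. Math. Soc. \textbf{54} (2022).

\bibitem[Bog]{Bog} M.~Boggi, \emph{Profinite Teichm\"uller theory}, Math. Nachr. \textbf{279} (2006).

\bibitem[CGP21]{CGP21} M.~Chan, S.~Galatius, and S.~Payne, \emph{Tropical curves, graph complexes, and top weight cohomology of $\mathcal M_g$}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem[CGP22]{CGP22} M.~Chan, S.~Galatius, and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, Facets of algebraic geometry, Vol.~I, Cambridge Univ. Press, 2022.

\bibitem[CGV]{CGV} J.~Conant, F.~Gerlits, and K.~Vogtmann, \emph{Cut vertices in commutative graphs}, Q. J. Math. \textbf{56} (2005).

\bibitem[FM]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Univ. Press, 2012.

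\bibitem[HHS]{HHS} P.~Hanlon, P.~Hersh, and J.~Shareshian, \emph{A $\mathrm{GL}_n(q)$ analogue of the partition lattice}, preprint.

\bibitem[Har]{Har} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986).

\bibitem[LV]{LV} P.~Lambrechts and I.~Voli\'c, \emph{Formality of the little $N$-disks operad}, Mem. Amer. Math. Soc. \textbf{230} (2014).

\bibitem[Pir]{Pir} T.~Pirashvili, \emph{Hodge decomposition for higher order Hochschild homology}, Ann. Sci. \'Ecole Norm. Sup. \textbf{33} (2000).

\bibitem[Put]{Put} A.~Putman, \emph{The rational homology of quotients of the curve complex}, arXiv:2610.10775.

\bibitem[RW]{RW} A.~Robinson and S.~Whitehouse, \emph{The tree representation of $\Sigma_{n+1}$}, J. Pure Appl. Algebra \textbf{111} (1996).

\bibitem[SW]{SW} P.~\v Severa and T.~Willwacher, \emph{Equivalence of formalities of the little discs operad}, Duke Math. J. \textbf{160} (2011).

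\bibitem[Ste]{Ste} J.~Steinebrunner, \emph{The surface category and tropical curves}, arXiv:2111.14757.

\bibitem[Swa]{Swa} R.~Swan, \emph{The $p$-period of a finite group}, Illinois J. Math. \textbf{4} (1960).

\bibitem[Vog]{Vog} K.~Vogtmann, \emph{Local structure of some $\mathrm{Out}(F_n)$-complexes}, Proc. Edinburgh Math. Soc. \textbf{33} (1990).

\bibitem[Wil]{Wil} T.~Willwacher, \emph{M.~Kontsevich's graph complex and the Grothendieck--Teichm\"uller Lie algebra}, Invent. Math. \textbf{200} (2015).

\end{thebibliography}

\end{document}
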